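\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{Restricted sumsets and their representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, let $G$ be an abelian group with no nonzero element of order less than $p$, and let $A\subseteq G$ have $n\ls p$ elements. We prove that the distribution of the sums of $h$ distinct elements of $A$ is majorized by the one belonging to $\{1,\ldots,n\}\subseteq\Z/p\Z$. A version for several sets contains the theorems of Pollard and of Dias da Silva and Hamidoune. For odd $p$ we also prove that the distribution of all subset sums of $A$ is majorized by that of an interval centred at $0$. This solves the Erd\H os--Moser problem on equal subset sums modulo a prime. Finally, for groups with cyclic torsion subgroup we obtain a Kemperman--Scherk inequality for any number of distinct summands.
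\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additively written abelian group. Denote by $p(G)$ the least order of a nonzero element of $G$, with $p(G)=\infty$ if $G$ is torsion-free. For a finite set $A\subseteq G$ and $c\in G$ put
$$\nu_{h,A}(c)=\Big|\Big\{I\subseteq A:\ |I|=h,\ \sum_{a\in I}a=c\Big\}\Big|
\quad\text{and}\quad \nu_A(c)=\sum_{h\gs0}\nu_{h,A}(c).$$
The support of $\nu_{h,A}$ is the restricted sumset $h^\wedge A$. Settling a conjecture of Erd\H os and Heilbronn, Dias da Silva and Hamidoune \cite{DH} proved that
\begin{equation}\label{dh}
|h^\wedge A|\gs\min\{p,\ h(|A|-h)+1\}
\end{equation}
for $A\subseteq\Z/p\Z$ and $h\ls|A|$; see also \cite{ANR}. Extensions to abelian groups, with $p(G)$ in place of $p$, are due to K\'arolyi \cite{K} for $h=2$ and to Du and Pan \cite{DP} in general.

For unrestricted sums, two classical theorems take the number of representations into account. The Kemperman--Scherk theorem says that $|A+B|\gs|A|+|B|-\mu$ if some element of $A+B$ has only $\mu$ representations. Lev \cite{L} conjectured an analogue for sums of two distinct elements. Pan and Sun \cite{PS} obtained inequalities of this type for torsion-free groups, elementary abelian groups and groups with cyclic torsion subgroup, Petrov \cite{Pe} refined their approach, and Wang \cite{W} recently proved the conjecture. The second theorem is Pollard's \cite{Po}: in $\Z/p\Z$ the representation function of a sumset is most concentrated when the summands are intervals. Caldeira and Dias da Silva \cite{CD} proved the analogue for $\nu_{2,A}$. All these restricted analogues concern two summands.

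For sets of real numbers much more is known. Stanley \cite{St} used the hard Lefschetz theorem to answer the question of Erd\H os and Moser: among sets of a given size, $\max_c\nu_A(c)$ is largest for an interval of integers centred at $0$. Modulo a prime, the study of $\nu_A$ goes back to Erd\H os and Heilbronn \cite{EH}, who showed that it is asymptotically constant when $|A|^3/p^2\to\infty$. The extremal problem for sequences with arbitrary repetitions was treated in \cite{VW} and \cite{Gr}. To our knowledge, the extremal problem for sets of residues has remained open.

Given a finitely supported function $f\gs0$, let $S_t(f)$ be the largest sum of its values at $t$ or fewer points. We write $f\prec g$, and say that $g$ \emph{majorizes} $f$, if the two functions have the same total sum and $S_t(f)\ls S_t(g)$ for every $t\gs0$. Their domains may differ. Since $\sum_c\min\{f(c),u\}=\min_t\{ut+\sum_cf(c)-S_t(f)\}$, the relation $f\prec g$ gives
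\begin{equation}\label{pol}
\sum_c\min\{f(c),u\}\gs\sum_c\min\{g(c),u\}\quad\text{for all }u\gs0.
\end{equation}
We use $*$ for convolution, $[n]$ for $\{1,\ldots,n\}$, and $[n]_p$ for the image of $[n]$ in $\Z/p\Z$.

Our first theorem solves the extremal problem for the whole distribution.

\begin{theorem}\label{main}
Let $G$ be an abelian group and let $p\ls p(G)$ be a prime. Let $A_1,\ldots,A_r,B_1,\ldots,B_s$ be finite subsets of $G$, where $r,s\gs0$, and put $n_i=|A_i|$ and $m_j=|B_j|$. Suppose that
$$0\ls h_i\ls n_i\ls p,\qquad B_j\cap(-B_j)=\emptyset,\qquad 2m_j<p$$
for all $i$ and $j$. Then
\begin{equation}\label{nu}
\nu=\nu_{h_1,A_1}*\cdots*\nu_{h_r,A_r}*\nu_{B_1}*\cdots*\nu_{B_s}
\end{equation}
is majorized by the function on $\Z/p\Z$ given by
\begin{equation}\label{nustar}
\nu^*=\nu_{h_1,[n_1]_p}*\cdots*\nu_{h_r,[n_r]_p}*\nu_{[m_1]_p}*\cdots*\nu_{[m_s]_p}.
\end{equation}
\end{theorem}

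\begin{remark}
If $p=p(G)$, then $G$ contains a copy of $\Z/p\Z$, so a single choice of the sets gives equality for all $t$. For $G=\Z/p\Z$, inequality \eqref{pol} is Pollard's theorem when $s=0$ and all $h_i=1$. When $r=1$ and $s=0$, it is \eqref{dh} for $u=1$ and the theorem of \cite{CD} for $h_1=2$. When $r=0$, $s=1$ and $u=1$, it is Balandraud's lower bound \cite{B} for the number of subset sums.
\end{remark}

The second theorem allows sets of any size.

\begin{theorem}\label{ks}
Let $A$ be a finite subset of an abelian group $G$, let $1\ls h\ls|A|$, and put $\mu=\min_{c\in h^\wedge A}\nu_{h,A}(c)$.

{\rm (i)} If $G$ is torsion-free or elementary abelian, then
\begin{equation}
|h^\wedge A|\gs h(|A|-h-\mu+1)+1.
\end{equation}

{\rm (ii)} If the torsion subgroup of $G$ is cyclic, then
\begin{equation}\label{kscyc}
|h^\wedge A|\gs h(|A|-h-\mu)+2.
\end{equation}
\end{theorem}

\begin{remark}
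For $h=2$ we recover \cite[Theorem 1.3]{PS} with $A=B$ and $S=\{0\}$. Both bounds are attained for every $h$ with $\mu=1$. In (i) take an interval of integers. In (ii) take $A=(\Z/h\Z)\times[l]\subseteq(\Z/h\Z)\times\Z$ with $l\gs2$. The second coordinate of a sum lies between $h$ and $hl$, and each of these two values comes from just one subset. Hence $\mu=1$ and $|h^\wedge A|\ls2+h(hl-h-1)$, which is the right side of \eqref{kscyc}.
\end{remark}

For a single set, Theorem \ref{main} has the following consequence.

\begin{theorem}\label{em}
Let $G$ be an abelian group, let $p\ls p(G)$ be an odd prime, and let $A\subseteq G$ have $n$ elements, where $1\ls n\ls p$.

{\rm (i)} We have $\nu_{h,A}\prec\nu_{h,[n]_p}$ for $0\ls h\ls n$.

{\rm (ii)} We have $\nu_A\prec\nu_{A^*}$, where
$$A^*=\{-\lfloor(n-1)/2\rfloor,\ldots,-1,0,1,\ldots,\lfloor n/2\rfloor\}\subseteq\Z/p\Z.$$
\end{theorem}

\begin{proof}
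Part (i) is the case $r=1$, $s=0$ of Theorem \ref{main}. For (ii), remove one element $a$ from $A$, taking $a=0$ if $0\in A$. None of the other elements equals its own negative. We can therefore split them into sets $B_1$ and $B_2$ of sizes $m_1=\lfloor n/2\rfloor$ and $m_2=\lfloor(n-1)/2\rfloor$ in such a way that every pair $\{b,-b\}$ is separated. Note that $2m_j<p$. With $g=\nu_{B_1}*\nu_{B_2}$ we have $\nu_A(c)=g(c)+g(c-a)$. Thus
$$\nu_A\prec2g\prec2\,\nu_{[m_1]_p}*\nu_{[m_2]_p}$$
by Theorem \ref{main}, and the last function is a translate of $\nu_{A^*}$.
\end{proof}

\begin{remark}
For $G=\Z/p\Z$, the cases $t=1$ and $t=p-1$ determine the largest and the smallest number of representations that a residue can have. The proof of Lemma \ref{count} shows where the extremes occur. For instance, if $|A|=2k+1\ls p$, then
$$\max_c\nu_A(c)\ls\nu_{A^*}(0)=\frac{2^{2k+1}}p\sum_{j=0}^{p-1}\prod_{i=1}^k\cos^2\frac{\pi ij}p.$$
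Stanley's theorem follows by taking $G=\mathbb R$ and $p$ large.
\end{remark}

Two questions are not settled here. Theorem \ref{main} gives no comparison for sets with more than $p(G)$ elements, and we have not been able to prove \eqref{kscyc} in arbitrary abelian groups.

Section 2 studies certain nilpotent operators in characteristic $p$, and Section 3 contains the proofs of Theorems \ref{main} and \ref{ks}. The use of a derivation on an exterior power comes from \cite{DH}, and the link between its invariant factors and multiplicities appears in \cite{CD}. The operators are those of Stanley \cite{St} and Proctor \cite{Pr}, reduced modulo $p$. Induction through a subgroup of prime index was used for restricted sums in \cite{K}.

\section{Some preparations}

Fix a prime $p$, and let $F$ be an algebraic closure of $\Z/p\Z$. By a \emph{module} we mean a finite-dimensional graded $F$-space $M=\bigoplus_{i\in\Z}M_i$ with a linear map $e$ such that $eM_i\subseteq M_{i+1}$ and $e^p=0$. On a tensor product $e$ acts as $e\otimes1+1\otimes e$, whose $p$th power is again zero. It acts in the same way on exterior powers.

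For $0\ls b-a<p$, the \emph{block} $J[a,b]$ has a basis $v_a,\ldots,v_b$ with $\deg v_i=i$, $ev_i=v_{i+1}$ for $i<b$, and $ev_b=0$. Its length is $b-a+1$ and its centre is $(a+b)/2$. Call it \emph{short} if its length is less than $p$. Every module is a direct sum of blocks, and the ranks of the maps $e^j\colon M_i\to M_{i+j}$ determine which blocks occur. We say that $M$ is \emph{balanced about} $\gamma$ if all its short blocks have centre $\gamma$. This property passes to direct summands.

The first lemma is a graded form of well-known facts (cf.\ \cite{Gn} and \cite{AF}).

\begin{lemma}\label{tensor}
If $M$ and $M'$ are balanced about $\gamma$ and $\gamma'$, then $M\otimes M'$ is balanced about $\gamma+\gamma'$. For $0\ls h<p$, the module $\bigwedge^hM$ is balanced about $h\gamma$.
\end{lemma}

\begin{proof}
Identify $J[0,d-1]$ with $F[x]/(x^d)$. If $v$ runs over a homogeneous basis of $M$, then the vectors $e^i(v\otimes1)$ with $0\ls i<p$ form a basis of $M\otimes J[0,p-1]$, because $e^i(v\otimes1)$ is $v\otimes x^i$ plus terms with lower powers of $x$. So a tensor product with a block of length $p$ has no short blocks.

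Let $1\ls d<p$. In $J[0,d-1]\otimes J[0,1]=F[x,y]/(x^d,y^2)$ we have
$$e^{i+1}1=x^{i+1}+(i+1)x^iy,\qquad e^i(x-(d-1)y)=x^{i+1}+(i+1-d)x^iy.$$
Since $d\ne0$ in $F$, it follows that
$$J[0,d-1]\otimes J[0,1]\cong J[0,d]\oplus J[1,d-1],$$
where the last summand is absent if $d=1$. Hence $M\otimes J[0,1]$ is balanced about $\gamma+1/2$. Also $J[0,d-1]$ is a summand of the $(d-1)$th tensor power of $J[0,1]$, so $M\otimes J[0,d-1]$ is balanced about $\gamma+(d-1)/2$. Shifting degrees and summing over the blocks of $M'$ gives the first assertion. The second follows since $\bigwedge^hM$ is a summand of $M^{\otimes h}$ when $h<p$.
\end{proof}

Let $E(n)$ be the space with basis $w_I$ $(I\subseteq[n])$, where $\deg w_I=\sum_{i\in I}i$. Define $ew_I=\sum w_{I'}$, the sum being over all sets $I'$ obtained from $I$ by one of the following moves:
\begin{itemize}
\item[(a)] replace some $i\in I$ by $i+1\in[n]\setminus I$;
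\item[(b)] adjoin the element $1\in[n]\setminus I$.
\end{itemize}
Define $E(n,h)$ in the same way, using only sets with $|I|=h$ and only moves of type (a). Thus $E(n,h)=\bigwedge^hJ[1,n]$ for $1\ls n\ls p$.

To handle $E(n)$ we use its Clifford operators. Assume that $n\gs1$ and $2n<p$, so that $p$ is odd. Put $\varepsilon_i(I)=(-1)^{|\{j\in I:\,j>i\}|}$ and $\psi_0w_I=\varepsilon_0(I)w_I$. For $i\in[n]$ put
$$\psi_iw_I=\varepsilon_i(I)w_{I\cup\{i\}}\ \ (i\notin I),\qquad
\psi_{-i}w_I=\varepsilon_i(I)w_{I\setminus\{i\}}\ \ (i\in I),$$
and let these two operators vanish on the remaining basis vectors. Let $V$ be the span of $\psi_{-n},\ldots,\psi_n$. For $u,v\in V$, the operator $uv+vu$ is a scalar $\langle u,v\rangle$. Indeed,
$$\langle\psi_0,\psi_0\rangle=2,\qquad\langle\psi_i,\psi_{-i}\rangle=1\ \ (i\ne0),\qquad\langle\psi_i,\psi_j\rangle=0\ \ (i+j\ne0).$$
Products of the $2n$ operators $\psi_i$ with $i\ne0$ give all matrix units up to sign. So $\End E(n)$, which has dimension $4^n$, is the Clifford algebra on these generators. The signs have been chosen so that
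\begin{equation}\label{e}
e=\sum_{i=0}^{n-1}\psi_{i+1}\psi_{-i}.
\end{equation}
From $[uv,w]=\langle v,w\rangle u-\langle u,w\rangle v$ we obtain $[e,\psi_n]=0$ and
\begin{equation}\label{comm}
[e,\psi_j]=\begin{cases}-\psi_{j+1}&\text{if }-n\ls j<0,\\ 2\psi_1&\text{if }j=0,\\ \psi_{j+1}&\text{if }0<j<n.\end{cases}
\end{equation}

\begin{lemma}\label{bal}
If $0\ls h\ls n\ls p$, then $E(n,h)$ is a module balanced about $h(n+1)/2$. If $2n<p$, then $E(n)$ is a module balanced about $n(n+1)/4$.
\end{lemma}

\begin{proof}
The first assertion is clear for $h=n$, and otherwise follows from Lemma \ref{tensor}. For the second we may assume $n\gs1$.

Let $e$ act on $\End E(n)$ by commutation. By \eqref{comm} we have $V\cong J[-n,n]$. In characteristic $p$ the $p$th power of this action is commutation with $e^p$, so $e^p$ commutes with $V$. It is therefore a scalar, and being nilpotent it is zero. Thus $E(n)$ is a module.

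Consider the homomorphism of modules
$$\bigoplus_{j=0}^n\textstyle\bigwedge^jV\longrightarrow\End E(n),\qquad
v_1\wedge\cdots\wedge v_j\longmapsto\displaystyle\sum_{\sigma}\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(j)},$$
where $\sigma$ runs over the permutations of $[j]$. Choose an orthogonal basis $u_0,\ldots,u_{2n}$ of $V$. These operators anticommute and their squares are nonzero scalars. Their product commutes with each of them, so it is a nonzero scalar too. Hence every monomial in the $u_i$ is proportional to a product of at most $n$ distinct ones. As $n!\ne0$ in $F$, our homomorphism is onto. Both sides have dimension $4^n$, so it is an isomorphism. By Lemma \ref{tensor}, the module $\End E(n)\cong E(n)\otimes E(n)^*$ is balanced about $0$.

Let $J[a,b]$ and $J[a',b']$ be short blocks of $E(n)$, with centres $\gamma$ and $\gamma'$. Then $J[a,b]\otimes J[-b',-a']$ is a summand of $\End E(n)$. It is balanced about $\gamma-\gamma'$, and it has a short block since its dimension is prime to $p$. Therefore $\gamma=\gamma'$.

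Finally, a move leads from $I$ to $I'$ if and only if a move leads from $[n]\setminus I'$ to $[n]\setminus I$. So $E(n)$ is isomorphic to its dual with degrees shifted by $N=n(n+1)/2$. If $J[a,b]$ is one of its blocks, then so is $J[N-b,N-a]$. The common centre of the short blocks is thus $N/2$.
\end{proof}

For a function $f$ on $\Z$, let $f_p$ be the function on $\Z/p\Z$ obtained by summing $f$ over residue classes.

\begin{lemma}\label{count}
Let $0\ls h_i\ls n_i\ls p$ and $2m_j<p$, and put
\begin{equation}\label{M}
M=E(n_1,h_1)\otimes\cdots\otimes E(n_r,h_r)\otimes E(m_1)\otimes\cdots\otimes E(m_s).
\end{equation}
Let $f(i)=\dim M_i$, so that $f_p$ is the function $\nu^*$ in \eqref{nustar}.

{\rm (i)} For every $t\gs0$ we have $S_t(f_p)=\dim\ker(e^t|M)$.

{\rm (ii)} For every prime $q\gs p$ we have $f_q\prec f_p$.
\end{lemma}

\begin{proof}
By Lemmas \ref{tensor} and \ref{bal}, the module $M$ is balanced about
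$$\gamma=\sum_i\frac{h_i(n_i+1)}2+\sum_j\frac{m_j(m_j+1)}4.$$
Neither $f$ nor $\gamma$ depends on $p$. For $t\gs p$, both sides in (i) equal $\dim M$, and $S_t(f_q)\ls S_t(f_p)$ is trivial. So let $t<p$, and let $W_t$ be the set of the $t$ integers in $(\gamma-t/2,\gamma+t/2]$.

A block of length $d$ contributes $\min\{d,t\}$ to $\dim\ker e^t$. Its degrees are distinct modulo $p$, so at most $\min\{d,t\}$ of them lie in any $t$ residue classes. Exactly that many lie in $W_t+p\Z$: this is clear if $d=p$, and if $d<p$ the set of degrees is $W_d$, which contains or is contained in $W_t$. Hence
\begin{equation}\label{window}
\dim\ker e^t=S_t(f_p)=\sum_{w\in W_t}\sum_{j\in\Z}f(w+jp).
\end{equation}

If we form the same tensor product in a prime characteristic exceeding both $p$ and $\dim M$, all blocks are short and have centre $\gamma$. So $f(i)$ is a nonincreasing function of $|i-\gamma|$. For $w\in W_t$ we have $|w-\gamma|<p/2$, whence $|w+jq-\gamma|\gs|w+jp-\gamma|$ for all $j\in\Z$. Comparing \eqref{window} for $q$ and for $p$ proves (ii).
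\end{proof}

The last lemma describes what happens when a diagonal operator is added to $e$.

\begin{lemma}\label{split}
Let $x_1,\ldots,x_n\in\Z/p\Z$, and let $k_x$ be the number of $i$ with $x_i=x$. Define $\delta w_I=(\sum_{i\in I}x_i)w_I$.

{\rm (i)} Let $0\ls h\ls n\ls p$. The operator $e+\delta$ on $E(n,h)$ is similar to the direct sum of the operators
$$e+\sum_xj_xx\quad\text{on}\quad\bigotimes_xE(k_x,j_x),$$
taken over all families $(j_x)$ with $0\ls j_x\ls k_x$ and $\sum_xj_x=h$.

{\rm (ii)} Let $2n<p$. Suppose that $x_1=\cdots=x_m=0$ and that $x_i+x_j\ne0$ whenever $i,j>m$. The operator $e+\delta$ on $E(n)$ is similar to the direct sum of the operators
$$e+\sum_{x\ne0}j_xx\quad\text{on}\quad E(m)\otimes\bigotimes_{x\ne0}E(k_x,j_x),$$
taken over all families $(j_x)_{x\ne0}$ with $0\ls j_x\ls k_x$.
\end{lemma}

\begin{proof}
(i) We may assume $n\gs1$. On $E(n,1)$ the operator $e+\delta$ has the cyclic vector $w_{\{1\}}$ and the characteristic polynomial $\prod_x(Z-x)^{k_x}$. It therefore has one Jordan block of size $k_x$ for each $x$ with $k_x>0$. The operator on $E(n,h)$ is the induced derivation of the $h$th exterior power. Now expand the exterior power of the direct sum.

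(ii) We may assume $m<n$. Put $\theta=e+\delta$ and $\theta_0=\theta-\psi_{m+1}\psi_{-m}$. By \eqref{e}, passing to $\theta_0$ suppresses the move that brings $m+1$ into a set. So $\theta_0$ acts on
$$E(n)=E(m)\otimes\bigoplus_jE(n-m,j)$$
as $e$ on the first factor plus $e+\delta$ on the second. By (i) it is similar to the stated direct sum. It remains to show that $\theta$ is similar to $\theta_0$.

Since $\delta=\sum_ix_i\psi_i\psi_{-i}$, we have $[\delta,\psi_{\pm i}]=\pm x_i\psi_{\pm i}$ and $[\delta,\psi_0]=0$. Commutation with $\theta$ and with $\theta_0$ thus defines operators $\Theta$ and $\Theta_0$ on $V$. Both are skew for $\langle\cdot,\cdot\rangle$, because $uv+vu$ is a scalar. Let $V_-,V_0,V_+$ be spanned by the $\psi_i$ with $i<-m$, with $|i|\ls m$ and with $i>m$, respectively. By \eqref{comm}, $\Theta_0$ preserves these spaces, and its eigenvalues on them form the pairwise disjoint sets
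$$\{-x_i:i>m\},\qquad\{0\},\qquad\{x_i:i>m\}.$$
The difference $\Theta-\Theta_0$ maps $V_-$ into $V_0$, maps $V_0$ into $V_+$, and kills $V_+$. Decomposing $V$ into generalized eigenspaces of $\Theta$, we obtain an invertible map $g$ with $g\Theta_0=\Theta g$ and
$$(g-1)V_-\subseteq V_0+V_+,\qquad(g-1)V_0\subseteq V_+,\qquad(g-1)V_+=0.$$

We claim that $\langle gu,gv\rangle=\langle u,v\rangle$. If $u,v\in V_0$, or if $u\in V_-$ and $v\in V_+$, this holds because $V_+$ is orthogonal to $V_0+V_+$. For every other pair of the three spaces, no eigenvalue on the first is the negative of an eigenvalue on the second. Both sides then vanish, since $\Theta$ and $\Theta_0$ are skew.

It follows that the operators $g\psi_i$ satisfy the same relations as the $\psi_i$. Every unital endomorphism of a full matrix algebra over $F$ is an inner automorphism. Hence there is an invertible $U\in\End E(n)$ with $U\psi_iU^{-1}=g\psi_i$ for all $i\ne0$. Both $U\psi_0U^{-1}$ and $g\psi_0$ have square $1$ and anticommute with these generators, so $U\psi_0U^{-1}=\pm g\psi_0$. If the sign is negative, replace $U$ by $U\psi_0$. We then have $UvU^{-1}=\eta\,gv$ for all $v\in V$, with a fixed sign $\eta$. Consequently
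$$[U\theta_0U^{-1},gv]=g\Theta_0v=\Theta gv=[\theta,gv]\quad(v\in V),$$
and $U\theta_0U^{-1}-\theta$ is a scalar. Its trace is zero because $\theta-\theta_0$ raises degrees. As $2^n\ne0$ in $F$, the scalar is zero.
\end{proof}

\section{Proofs of Theorems 1.1--1.2}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $\nu$ and $\nu^*$ have the same total sum, so we must show that $S_t(\nu)\ls S_t(\nu^*)$ for all $t$. We may assume that $G$ is finitely generated. Reduce its free part modulo a prime at least $p$, chosen so large that the reduction is injective on the union of the sets $A_i$, $\pm B_j$ and the support of $\nu$. This lets us assume that $G$ is finite.

We use induction on $|G|$, for all admissible primes and sets at once. If $G=\{0\}$, then both functions have total sum $1$. Let $G\ne\{0\}$. By Lemma \ref{count}(ii), it suffices to treat $p=p(G)$. Choose a surjective homomorphism $\pi\colon G\to\Z/p\Z$, and let $H$ be its kernel. Then $p\ls p(H)$.

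Replacing an element $b$ of $B_j$ by $-b$ preserves the hypotheses and merely translates $\nu$. We may therefore assume that $\pi(b)\in\{0,1,\ldots,(p-1)/2\}$ for every $b$ in every $B_j$. Put
$$A_{i,x}=A_i\cap\pi^{-1}(x),\qquad B_{j,x}=B_j\cap\pi^{-1}(x).$$

The function $\nu$ counts, according to their sum, the choices of an $h_i$-element subset of each $A_i$ and an arbitrary subset of each $B_j$. The \emph{pattern} $\kappa$ of a choice records how many elements are taken from each $A_{i,x}$, and from each $B_{j,x}$ with $x\ne0$. Write $\nu=\sum_\kappa\nu_\kappa$ accordingly. The function $\nu_\kappa$ is supported on one coset $\pi^{-1}(z_\kappa)$. After translating each of the sets just mentioned into $H$, we see that $\nu_\kappa$ is a translate of a function of the form \eqref{nu} on $H$. Here the translated sets contribute a prescribed number of elements, and the sets $B_{j,0}$ contribute arbitrary subsets. The hypotheses of the theorem hold for these sets. Let $M_\kappa$ be the corresponding module \eqref{M}.

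Take $T\subseteq G$, and put $t=|T|$ and $t_z=|T\cap\pi^{-1}(z)|$. The induction hypothesis and Lemma \ref{count}(i) give
\begin{equation}\label{first}
\sum_{c\in T}\nu(c)\ls\sum_\kappa S_{t_{z_\kappa}}(\nu_\kappa)\ls\sum_\kappa\dim\ker\big(e^{t_{z_\kappa}}|M_\kappa\big).
\end{equation}

Let $M$ be the module \eqref{M} for the original sets. Enumerate each $A_i$ and each $B_j$, listing the elements of $B_{j,0}$ first in the latter case. Apply Lemma \ref{split} to each tensor factor of $M$, with $x_1,x_2,\ldots$ the images under $\pi$ of the enumerated elements. Adding the resulting diagonal operators, we get a degree-preserving operator $\delta$ on $M$ such that $\theta=e+\delta$ is similar to
$$\bigoplus_\kappa\,(e+z_\kappa)|M_\kappa.$$
Consider the monic polynomial $\varphi(Z)=\prod_z(Z-z)^{t_z}$ of degree $t$. On $M_\kappa$, the operator $\varphi(e+z_\kappa)$ is $e^{t_{z_\kappa}}$ times an invertible operator commuting with $e$. So the right side of \eqref{first} equals $\dim\ker\varphi(\theta)$.

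Now $\varphi(\theta)-e^t$ raises degrees by at most $t-1$. Hence the highest homogeneous component of any nonzero vector in $\ker\varphi(\theta)$ lies in $\ker e^t$. The highest components of the vectors in a subspace span a space of the same dimension. Therefore
$$\sum_{c\in T}\nu(c)\ls\dim\ker\varphi(\theta)\ls\dim\ker(e^t|M)=S_t(\nu^*),$$
where the last step is Lemma \ref{count}(i). This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ks}]
Choose $c_0$ with $\nu_{h,A}(c_0)=\mu$, and fix an $h$-element set $I_0\subseteq A$ with sum $c_0$. Each other representation of $c_0$ uses an element outside $I_0$. Deleting at most $\mu-1$ elements of $A$ thus leaves $I_0$ as the only representation, and it suffices to treat $\mu=1$. Put $n=|A|$, $m=n-h$ and $C=h^\wedge A$. Both bounds are trivial if $m=0$, so let $m\gs1$. We may also assume that $G$ is finitely generated.

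(i) We can regard $G$ as an additive subgroup of a field. Write $\sigma(I)=\sum_{a\in I}a$. We have
\begin{equation}\label{res}
\sum_{I\subseteq A,\ |I|=h}\frac{\sigma(I)^k}{\prod_{a\in I,\,b\in A\setminus I}(a-b)}=0\qquad(0\ls k<hm).
\end{equation}
Indeed, regard the elements of $A$ as indeterminates and multiply the left side by their Vandermonde product. The result is an alternating polynomial over $\Z$ of degree less than $\binom n2$, so it is zero.

If $|C|\ls hm$, then by linearity we may replace $\sigma(I)^k$ in \eqref{res} by $\prod_{c\in C\setminus\{c_0\}}(\sigma(I)-c)$. Only the term with $I=I_0$ is then nonzero, which is impossible. Hence $|C|\gs hm+1$.

(ii) As in \cite{PS}, we regard $G$ as a multiplicative subgroup of $\mathbb C\setminus\{0\}$, so that $C$ is a set of products. Let $R$ be the algebra of complex functions on $I_0$, and let $z\in R$ be the function $a\mapsto a$. We first find integers $\lambda_1<\cdots<\lambda_h$ such that
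\begin{equation}\label{basis}
z^{\lambda_1},\ldots,z^{\lambda_h}\text{ is a basis of }R\quad\text{and}\quad\lambda_{j+1}-\lambda_j\in\{m-1,m\}.
\end{equation}

Put $y=z^m$. This element is invertible in the subalgebra $\mathbb C[y]$ of $R$. Define $R_0=0$ and $R_{i+1}=R_i+z^{-i}\mathbb C[y]$. If $R_{i+1}=R_i$, then $R_i$ contains $1$ and is stable under $z^{-1}$; since $z$ separates the points of $I_0$, this forces $R_i=R$. So the chain increases strictly until it reaches $R$.

Suppose that $R_i\ne R$, and let $d$ be the dimension of the $\mathbb C[y]$-module $R_{i+1}/R_i$. This module is generated by $z^\lambda$ for any $\lambda\equiv-i\pmod m$, so it has the basis
$$z^\lambda,\ z^{\lambda+m},\ \ldots,\ z^{\lambda+(d-1)m}.$$
Adding $m-1$ to the last exponent gives an integer congruent to $-i-1$ modulo $m$, which can start the next stage. Beginning with $i=\lambda=0$, we obtain \eqref{basis}. If $m=1$, then $R_1=R$, and no step of size $m-1$ is used.

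For $t\in\Z$, let $D(t)$ be the determinant of order $n$ whose rows are
$$(1,\ a,\ \ldots,\ a^{m-1},\ a^{t+\lambda_1},\ \ldots,\ a^{t+\lambda_h})\qquad(a\in A).$$
Laplace expansion along the last $h$ columns gives $D(t)=\sum_{c\in C}\alpha_cc^t$, with coefficients independent of $t$. Only $I_0$ contributes to $\alpha_{c_0}$. Up to sign, this coefficient is the Vandermonde determinant of $A\setminus I_0$ times $\det(a^{\lambda_j})_{a\in I_0,\,j\in[h]}$. By \eqref{basis} it is nonzero.

On the other hand, two columns coincide whenever $0\ls t+\lambda_j\ls m-1$ for some $j$. Since the gaps between the $\lambda_j$ are at most $m$, the function $D$ vanishes at $\lambda_h-\lambda_1+m$ consecutive integers. A nontrivial linear combination of the $|C|$ sequences $(c^t)_{t\in\Z}$ cannot vanish at $|C|$ consecutive integers. Thus
$$|C|\gs\lambda_h-\lambda_1+m+1\gs(h-1)(m-1)+m+1=h(m-1)+2,$$
which is \eqref{kscyc} for $\mu=1$.
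\end{proof}

\end{document}
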